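\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The large diffusion limit for the Stefan problem\\
and for nonlinear dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find the exact rate at which weak solutions of the two-phase Stefan problem converge to those of the Hele-Shaw problem when the diffusion coefficient $1/\e$ becomes large. It is $\e$ in bounded domains. In $\R^N$ and in exterior domains it is $\e^{1/2}$, $\e|\log\e|$ or $\e$ according as $N=3$, $N=4$ or $N\ge5$. The estimates hold through all singularities of the free boundary, and also for arbitrary monotone dynamical boundary conditions. The dependence on $N$ comes from a single scalar memory term, and adding this term to the limit problem reduces the local error to $O(\e)$. We also prove asymptotic expansions of the time needed to melt a body without any symmetry.
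\end{abstract}

\section{Introduction}
Let $N\ge3$ and let $\Omega$ be $\R^N$ or an exterior domain with Lipschitz boundary. The subject of this paper is the limit $\e\to0$ in
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\partial_t(\e u_\e+\chi_Db_\e)-\Delta u_\e=f,\quad b_\e\in\beta(u_\e),\quad & x\in\Omega,\ t>0,\\[4pt]
\partial_tb_\e+\partial_\nu u_\e=0,\quad b_\e\in\gamma(u_\e), & x\in\partial\Omega,\ t>0,\\[4pt]
u_\e(x,0)=\varphi(x), & x\in\Omega,\\[4pt]
b_\e(x,0)=\varphi_b(x), & x\in D\cup\partial\Omega.
\end{array}
\right.
\end{equation}
Here $D\subset\Omega$ is bounded and measurable, $\nu$ is the outer normal, and $\beta$, $\gamma$ are maximal monotone graphs defined on all of $\R$. We compare \eqref{P} with the quasi-stationary problem
\begin{equation}\label{P0}
\left\{
\begin{array}{ll}
\chi_D\partial_tb-\Delta u=f,\quad b\in\beta(u),\quad & x\in\Omega,\ t>0,\\[4pt]
\partial_tb+\partial_\nu u=0,\quad b\in\gamma(u), & x\in\partial\Omega,\ t>0,\\[4pt]
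u(x,t)\to g(t), & |x|\to\infty,\ t>0,\\[4pt]
b(x,0)=\varphi_b(x), & x\in D\cup\partial\Omega.
\end{array}
\right.
\end{equation}
We call this setting case (E). We also treat case (B), in which $N\ge1$, $\Omega$ is a bounded Lipschitz domain, and the conditions on $\partial\Omega$ and at infinity are replaced in both problems by the Dirichlet condition $u=g(x,t)$.

For $D=\emptyset$, $f=0$ and $\gamma(u)=u$, problem \eqref{P} is the heat equation with a linear dynamical boundary condition. Its large diffusion limit was studied in \cite{Gal} for bounded domains and in \cite{FIK,FIKL1,IKK} for the half-space, where the rate is $\e^{1/2}$. Our starting point is the following result of Fila, Ishige, Kawakami and Lankeit \cite{FIKL2}.

\begin{theorem}\label{T:old}
Let $\Omega=\{|x|>1\}$, $N\ge 3$, $D=\emptyset$, $f=g=0$ and $\gamma(u)=u$. Let $|x|^{N-2}\varphi$ be bounded, $\varphi_b\in C^{1,\theta}(\partial\Omega)$ and $0<\tau<T$. Then
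$$\sup_{\tau<t<T}\|u_\e(t)-u(t)\|_{L^\infty(\Omega)}\le C\e^{\alpha/2},$$
where $\alpha=1$ if $N=3$ and $\alpha\in(1,2)$ is arbitrary if $N\ge4$. For some data the error is at least $c\,\e^{N/2-1}$.
\end{theorem}

The linear problem is a model for a free boundary problem. If $\beta$ is the Heaviside graph, then \eqref{P} is the two-phase Stefan problem with temperature $u_\e$, liquid fraction $b_\e$ and specific heat $\e$, and \eqref{P0} is the Hele-Shaw problem. The dynamical condition is now posed on the free boundary; with one phase it reads $\partial_tu+|\nabla u|\partial_\nu u=0$.

For one phase, convergence to the Hele-Shaw problem is proved in \cite{DF1,BKM}, and Louro and Rodrigues \cite{LR} obtained rates from the formulation as an obstacle problem. Solonnikov and Frolova \cite{SF} (one phase) and Frolova \cite{Fr} (two phases) obtained the order $\e$, apart from an initial layer, for classical solutions locally in time. We know of no estimate of optimal order for weak solutions with two phases. Nor do we know of one for a body in an infinite bath, where \eqref{P0} is a standard approximation \cite{MKMM}. We prove such estimates, and we show that one mechanism determines the rate for all $\beta$ and $\gamma$.
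\vspace{5pt}

Some notation is needed. Let $\lambda$ be Lebesgue measure on $\Omega$, plus surface measure on $\partial\Omega$ in case (E). Let $\mu$ be the restriction of $\lambda$ to $D\cup\partial\Omega$. At points of $\partial\Omega$ we write $\beta$ for $\gamma$. Put $B_r=\{|x|<r\}$, $\Omega_r=\Omega\cap B_r$ and
$$\langle Lv,\zeta\rangle:=-\int_\Omega\nabla v\cdot\nabla\zeta\,dx,$$
where $\zeta\in H^1(\Omega)$ has bounded support in case (E), and $\zeta\in H^1_0(\Omega)$ in case (B). A function $v$ on $\Omega$ is identified with $v\,dx$. Fix $T\in(0,\infty)$. For $v\in L^1(0,T)$ let $dv$ be the derivative in $(-\infty,T)$ of the extension of $v$ by zero, and let $\|v\|_{BV}$ be the total mass of $|dv|$. Thus $\|v\|_{L^\infty}\le\|v\|_{BV}$.

The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $\varphi,f\in L^\infty(\Omega)$, and $f$ has bounded support.
\item[(A2)] $\varphi_b\in\beta(\psi)$ $\mu$-a.e.\ for some $\psi\in H^1(\Omega)\cap L^\infty(\Omega)$ with bounded support such that $L\psi$ has a bounded density with respect to $\lambda$.
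\item[(A3)] In case (E), $\|g\|_{BV}<\infty$. In case (B), $g$ is Lipschitz in $x\in\overline\Omega$ uniformly in $t$, and $\|g\|_{BV}:=\sup_x\|g(x,\cdot)\|_{BV}<\infty$.
\end{itemize}
The data of Theorem~\ref{T:old} satisfy (A2): cut off the harmonic extension of $\varphi_b$. For the Stefan problem (A2) holds with $\psi=0$ for every measurable $\varphi_b$ with values in $[0,1]$, so the initial interface needs no regularity.

\begin{definition}\label{D}
Let $\e\ge0$. A pair $(u,b)$ is a solution of \eqref{P}, or of \eqref{P0} if $\e=0$, provided that $u$ is bounded, $u\in L^2(0,T;H^1(\Omega_r))$ for all large $r$, $b\in\beta(u)$ a.e.\ with respect to $\mu\otimes dt$, and $w(t):=\int_0^tu(s)\,ds$ satisfies
\begin{equation}\label{weak}
\e(u(t)-\varphi)+(b(t)-\varphi_b)\mu=Lw(t)+tf\qquad\text{for a.e. }t\in(0,T).
\end{equation}
In case {\rm(B)} we require $u(t)-g(t)\in H^1_0(\Omega)$ for a.e.\ $t$. In case {\rm(E)} with $\e=0$ we require $|u(x,t)-g(t)|\le C|x|^{2-N}$.
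\end{definition}

Solutions exist and are unique (Lemma~\ref{L:wp}). We write $(u_\e,b_\e)$ for the solution of \eqref{P} and $(u[g],b[g])$ for that of \eqref{P0}. In case (E) the flux
$$Q[g](t):=\int_{\partial B_r}\frac{x}{|x|}\cdot\nabla u[g](x,t)\,d\sigma$$
does not depend on $r$ for large $r$. Convergence of the temperature uniformly in time cannot be expected, because the Hele-Shaw temperature jumps when a piece of ice disappears or a cavity opens. For $\rho\le\infty$ we therefore measure the error by
$$d_\rho(\e,g):=\Big\|\int_0^T\big|u_\e-u[g]\big|\,dt\Big\|_{L^\infty(\Omega_\rho)}
+\esssup_{0<t<T}\big\|b_\e(t)-b[g](t)\big\|_{L^1(\mu)}.$$
For $0<\e<1/2$ and a parameter $\ell\ge1$ set
$$\omega_N(\e):=\begin{cases}\e^{1/2},&N=3,\\ \e|\log\e|,&N=4,\\ \e,&N\ge5,\end{cases}
\qquad k(s):=c_N(s+\ell)^{1-\frac N2},\qquad c_N:=\frac{2(4\pi)^{-N/2}}{N-2}.$$
Constants $C$, $c$ are positive and never depend on $\e$. Here is our main result.

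\begin{theorem}\label{T:E}
Consider case {\rm(E)} and let $a\in\R$.
\begin{itemize}
\item[{\rm(i)}] If $|x|^{N-2}(\varphi-a)$ is bounded, then $d_\infty(\e,a)\le C\omega_N(\e)$.
\item[{\rm(ii)}] Let $\varphi-a\in L^1(\Omega)$ and fix a sufficiently large $\ell$. For each $\e\in(0,1/2)$ there is exactly one function $g_\e$ of bounded variation with
\begin{equation}\label{mem}
g_\e(t)=a+\frac{d}{dt}\int_0^tk\Big(\frac{t-s}{\e}\Big)Q[g_\e](s)\,ds,\qquad 0<t<T.
\end{equation}
For every $\rho<\infty$ we have $d_\rho(\e,g_\e)\le C\e$.
\end{itemize}
\end{theorem}

Thus, locally and up to $O(\e)$, the heat capacity of the bath acts only by changing the temperature at infinity. For $N=3$, equation \eqref{mem} is a regularized form of $g_\e=a+(4\pi)^{-1}\e^{1/2}\partial_t^{1/2}Q[g_\e]$. In a bounded domain there is no such effect, and the estimate is explicit.

\begin{theorem}\label{T:B}
Consider case {\rm(B)} and let $\Psi\in H^1_0(\Omega)$ solve $-\Delta\Psi=1$. Then, for a.e.\ $x$ and $t$,
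$$\int_0^T\big|u_\e-u[g]\big|(x,s)\,ds\le\e A\Psi(x),\qquad \big\|b_\e(t)-b[g](t)\big\|_{L^1(D)}\le\e A|\Omega|.$$
Here $A=\|\varphi\|_{L^\infty}+\|g\|_{BV}+M_0$, where $M_0$ depends only on $\Omega$, $f$, $\psi$ and vanishes if $f=\psi=0$.
\end{theorem}

These rates are attained not just by special data, but by essentially all data.

\begin{theorem}\label{T:low}
\begin{itemize}
\item[{\rm(i)}] In case {\rm(E)}, let $\varphi-a\in L^1(\Omega)$ and $Q[a]\not\equiv0$. Then there is $\rho<\infty$ such that $d_\rho(\e,a)\ge c\,\omega_N(\e)$ for all small $\e$.
\item[{\rm(ii)}] In case {\rm(B)}, let $u[g]\not\equiv\varphi$. Then $d_\infty(\e,g)\ge c\,\e$ for all small $\e$.
\end{itemize}
\end{theorem}

We next describe the melting of a body $K$ which is initially at the melting temperature. Let
\begin{equation}\label{one}
\beta\ \text{be the Heaviside graph},\quad D=K,\quad \varphi=1-\chi_K,\quad f=\varphi_b=0,\quad g=1.
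\end{equation}
Write $u_0=u[1]$ and $w_\e=\int_0^tu_\e\,ds$; these functions are defined for all $t>0$, and $w_\e$ is continuous. For $\e\ge0$ the melting time of a point $x\in K$ and the extinction time are
$$\tau_\e(x):=\sup\{t\ge0:w_\e(x,t)=0\},\qquad T_\e:=\sup_K\tau_\e.$$
Let $\Phi$ be the fundamental solution of $-\Delta$. For $\Omega=\R^N$ it is known that $T_0=\max\Phi*\chi_K$, see \cite{EE,MKMM}. The next theorem says that, up to $O(\e)$, the ice passes through the Hele-Shaw shapes with a different clock.

\begin{theorem}\label{T:melt}
Let $\Omega=\R^N$, $N\ge3$, let $K$ be compact with $|K|>0$, and assume \eqref{one}. Let $T=2T_0+2$, let $g_\e$ solve \eqref{mem} with $a=1$, and put $\theta_\e(t)=\int_0^tg_\e\,ds$. The following holds for small $\e$.
\begin{itemize}
\item[{\rm(i)}] $T_\e<T$, $|\theta_\e(t)-t|\le C\omega_N(\e)$, and
$\|\theta_\e(\tau_\e)-\tau_0\|_{L^1(K)}+|\theta_\e(T_\e)-T_0|\le C\e$.
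\item[{\rm(ii)}] If $N=3$, then $\|\tau_\e-\tau_0+\e^{1/2}F(\tau_0)\|_{L^1(K)}\le C\e$ and
$$T_\e=T_0-\e^{1/2}F(T_0)+O(\e),\qquad\text{where}\quad F(t):=\frac1{4\pi^{3/2}}\int_{\{\tau_0<t\}}\frac{dy}{\sqrt{t-\tau_0(y)}}.$$
\item[{\rm(iii)}] If $K$ is convex, or is the closure of an open set of class $C^2$ and has connected complement, then the $L^1(K)$ norms can be replaced by supremum norms.
\end{itemize}
\end{theorem}

For the unit ball in $\R^3$ one has $\tau_0=(1-|x|^2)/2$, so $T_\e=\frac12-\sqrt{\e/2\pi}+O(\e)$. Corrections of order $\e^{1/2}$ have been used formally for spheres since Epstein and Plesset \cite{EP}.

Our last theorem concerns the inward melting (or solidification) of a bounded body. Its extinction time was expanded by formal matched asymptotics in \cite{RSP,SW} for the ball and in \cite{MKR} for general three-dimensional shapes. We are not aware of an earlier proof of the third term below, even for the ball. We use a classical fact (see \cite{DF2}): if $N\ge3$ and $p$ is a positive definite quadratic form with $\Delta p=1$, then there is a solid ellipsoid $\mathcal E_p$ centred at $0$ such that $\Phi*\chi_{\mathcal E_p}=1-p$ in $\mathcal E_p$.

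\begin{theorem}\label{T:in}
Consider case {\rm(B)} with $N\ge3$, and assume \eqref{one} with $K=\Omega$. Suppose that $\Psi$ attains its maximum only at $x_0$ and that $p(\xi)=-\frac12\xi\cdot\nabla^2\Psi(x_0)\xi$ is positive definite. Let $\Gamma_\Omega$ be the Dirichlet heat kernel of $\Omega$. Then
$$T_\e=(1+\e)\Psi(x_0)-\e^{N/2}|\mathcal E_p|\int_0^\infty s^{N/2}\,\Gamma_\Omega(x_0,x_0,s)\,ds+o(\e^{N/2}).$$
\end{theorem}

For the unit ball in $\R^3$, $\mathcal E_p$ is the ball of radius $\sqrt2$ and $\Gamma_\Omega(0,0,s)=\frac\pi2\sum_{n\ge1}n^2e^{-n^2\pi^2s}$. Hence
$$T_\e=\frac{1+\e}6-\frac{\sqrt2}{\pi^{5/2}}\Big(\sum_{n\ge1}n^{-3}\Big)\e^{3/2}+o(\e^{3/2}).$$

The proofs of Theorems~\ref{T:E} and \ref{T:B} rest on the fact that the total variation of $t\mapsto u[g](x,t)$ is subharmonic in $x$, up to a bounded term. It is therefore bounded, whatever singularities occur. This follows from Kato's inequality, whose use with monotone graphs goes back to \cite{BS}. Related integral bounds for the time derivative of the pressure appear in work on the incompressible limit of the porous medium equation \cite{DP,GKM}. The time discretization is standard (cf.\ \cite{AL}), and the variable $w$ is due to Duvaut \cite{Du}.

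Section~2 contains the construction of solutions and the estimates that come from Kato's inequality. Theorems~\ref{T:E} and \ref{T:B} are proved in Section~3, Theorem~\ref{T:low} in Section~4, and Theorems~\ref{T:melt} and \ref{T:in} in Section~5.

\section{Preliminaries}
Fix $R>1$ such that $D$, $\partial\Omega$ and the supports of $f$ and $\psi$ lie in $B_{R/2}$. For $r\ge R$ let $\Sigma_r=\partial B_r$ in case (E). In case (B) we have $\Omega_r=\Omega$ and put $\Sigma_r=\partial\Omega$. Let $V_r$ be the space of functions in $H^1(\Omega_r)$ which vanish on $\Sigma_r$. An equation (inequality) holds \emph{in $\Omega_r$} if it holds for all (nonnegative) test functions in $V_r$. We use two standard facts.
\begin{itemize}
\item If $Lv\ge0$ in $\Omega_r$ and $v\le0$ on $\Sigma_r$, then $v\le0$ (the maximum principle).
\item The equation $-L\Psi_r=\chi_{B_r}\lambda$ has a bounded nonnegative solution of finite energy, which vanishes at infinity in case (E) and on $\partial\Omega$ in case (B). We write $\Psi=\Psi_R$.
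\end{itemize}
Let $\kappa$ be the least constant with $|L\psi+f|\le\kappa\chi_{B_R}\lambda$, and set
$$M_0:=2\|\psi\|_{L^\infty}+\kappa\|\Psi\|_{L^\infty},\qquad A:=\|\varphi\|_{L^\infty}+\|g\|_{BV}+M_0.$$
Since $\beta$ may be multivalued, we need a form of Kato's inequality which keeps the information on the zero set.

\begin{lemma}\label{L:kato}
Let $v\in H^1(\Omega_r)$ and $m,q\in L^\infty(\lambda)$. If $mv\ge0$ $\lambda$-a.e.\ and $m\lambda=Lv+q\lambda$ in $\Omega_r$, then $|m|\lambda\le L|v|+|q|\lambda$ in $\Omega_r$.
\end{lemma}
\begin{proof}
Let $\zeta\ge0$ be Lipschitz and vanish near $\Sigma_r$. Put $P_\pm(s)=\max\{-1,\min\{1,s/\delta\pm1\}\}$. Testing with $P_\pm(v)\zeta$ gives
$$\int(m-q)P_\pm(v)\zeta\,d\lambda\le-\int P_\pm(v)\nabla v\cdot\nabla\zeta\,dx.$$
As $\delta\to0$, $P_\pm(v)$ tends to $s_\pm:=\operatorname{sgn}v\pm\chi_{\{v=0\}}$ and the right-hand side tends to $\langle L|v|,\zeta\rangle$. Hence $L|v|+|q|\lambda$ is a Radon measure on $\overline{\Omega_r}\setminus\Sigma_r$ which dominates both $s_+m\lambda$ and $s_-m\lambda$. It therefore dominates their maximum, which is $|m|\lambda$. The inequality extends to nonnegative $\zeta\in V_r$ by density.
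\end{proof}

We discretize in time. Let $h=T/n$ and $r=R+1/h$, and let $g^j$ be the average of $g$ over $I_j=((j-1)h,jh]$. In case (E) with $\e>0$ we take for $g$ any constant. Put $b^0=\varphi_b$; put $u^0=\varphi$ if $\e>0$ and $u^0=\psi$ if $\e=0$. For $1\le j\le n$ we solve
\begin{equation}\label{scheme}
\e(u^j-u^{j-1})+(b^j-b^{j-1})\mu=h(Lu^j+f)\ \text{ in }\Omega_r,\qquad u^j-g^j\in V_r,\quad b^j\in\beta(u^j).
\end{equation}
Let $(u_h,b_h)=(u^j,b^j)$ for $t\in I_j$.

\begin{lemma}\label{L:scheme}
Problem \eqref{scheme} is solvable. As $h\to0$, the functions $u_h$, $b_h$ are uniformly bounded, and $u_h$ is bounded in $L^2(0,T;H^1(\Omega_\rho))$ for each $\rho\ge R$. If $\e=0$, then
\begin{equation}\label{var}
|\psi|+\sum_{j=1}^n|u^j-u^{j-1}|\le\|g\|_{BV}+M_0\qquad\text{a.e. in }\Omega_r.
\end{equation}
\end{lemma}
\begin{proof}
Write $\beta=\partial B$ with $B$ convex, and suppose first that $\beta$ is bounded. Then \eqref{scheme} is the Euler equation of a continuous, convex and coercive functional on $g^j+V_r$, so it is solvable. Let
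$$\bar u=\max\{\|\varphi\|_{L^\infty},\|\psi\|_{L^\infty},\|g\|_{L^\infty}\}+\|f\|_{L^\infty}\Psi,$$
so that $L\bar u+f\le0$. Assume that $u^{j-1}\le\bar u$ and $b^{j-1}\le\max\beta(\bar u)$, which is true for $j=1$. Where $u^j>\bar u$, we then have $u^j\ge u^{j-1}$ and $b^j\ge b^{j-1}$. Testing \eqref{scheme} with $(u^j-\bar u)^+$ gives $u^j\le\bar u$, and so $b^j\le\max\beta(\bar u)$. In the same way $u^j\ge-\bar u$. These bounds do not involve $\beta$, so the case of unbounded $\beta$ follows by truncation.

Let $\zeta\in C_c^\infty(\R^N)$ equal $1$ on $B_\rho$. Test \eqref{scheme} with $(u^j-g^j)\zeta^2$ and sum over $j$. If $B^*$ is the convex conjugate of $B$, then
$$2u^j(u^j-u^{j-1})\ge(u^j)^2-(u^{j-1})^2,\qquad u^j(b^j-b^{j-1})\ge B^*(b^j)-B^*(b^{j-1}),$$
and $B^*(b^0)$, $B^*(b^n)$ are bounded. The terms on the left-hand side of \eqref{scheme} multiplied by $g^j\zeta^2$ have a bounded sum, by summation by parts and (A3). Young's inequality now gives $h\sum_j\int|\nabla u^j|^2\zeta^2\,dx\le C$.

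Finally let $\e=0$, $v^j=u^j-u^{j-1}$ and $m^j=Lu^j+f$. For $j\ge1$ we have $m^j=Lv^j+m^{j-1}$ and $m^j=h^{-1}(b^j-b^{j-1})\mu$. Moreover $(b^j-b^{j-1})v^j\ge0$; for $j=1$ this uses (A2). Lemma~\ref{L:kato} gives $|m^j|\le L|v^j|+|m^{j-1}|$, and hence
$$0\le|m^n|\le L\sum_{j=1}^n|v^j|+\kappa\chi_{B_R}\lambda.$$
On $\Sigma_r$ the sum is at most $\|g\|_{BV}+\|\psi\|_{L^\infty}$. The maximum principle yields \eqref{var}.
\end{proof}

\begin{lemma}\label{L:wp}
For each $\e\ge0$ there is a unique solution $(u,b)$ in the sense of Definition~{\rm\ref{D}}. As $h\to0$, $u_h\to u$ in $L^2(\Omega_\rho\times(0,T))$ for each $\rho<\infty$, and $b_h\to b$ weakly-$*$.
\end{lemma}
\begin{proof}
Along a subsequence, $(u_h,b_h)$ has a weak-$*$ limit $(u,b)$, and $u_h\to u$ weakly in $L^2(0,T;H^1(\Omega_\rho))$. Summing \eqref{scheme} over $j$ shows that \eqref{weak} holds. The Dirichlet condition passes to the limit in case (B). In case (E) with $\e=0$, the function $u^j-g^j$ is bounded, is harmonic for $R/2<|x|<r$ and vanishes on $\partial B_r$. Thus $|u^j-g^j|\le C|x|^{2-N}$.

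We prove that $u_h$ converges strongly. For $\e=0$ this follows from \eqref{var} and the gradient bound, by the Riesz--Kolmogorov theorem. Let $\e>0$ and $e_h=\e u_h+b_h\mu$. The embedding of $V_{2\rho}$ in $L^2(\lambda)$ is compact, so the values of $e_h$ lie in a compact subset of the dual space $V_{2\rho}'$. By \eqref{scheme},
$$\|e_h(t)-e_h(s)\|_{V_{2\rho}'}\le C(|t-s|+h)^{1/2}.$$
By Ascoli's theorem, $e_h$ converges strongly in $L^2(0,T;V_{2\rho}')$. Let $\tilde e=\e u+(\min\beta(u))\mu$, and let $\zeta\in C_c^\infty(B_{2\rho})$ equal $1$ on $B_\rho$. By monotonicity,
$$\e\int_0^T\!\!\int_\Omega|u_h-u|^2\zeta^2\,dx\,dt\le\int_0^T\langle e_h-\tilde e,(u_h-u)\zeta^2\rangle\,dt.$$
The right-hand side tends to $0$, because $(u_h-u)\zeta^2\to0$ weakly in $L^2(0,T;V_{2\rho})$. In case (B) one first subtracts $g^j-g$ on $I_j$, which tends to $0$ strongly in $L^2$.

By the inequality $\|v\|^2_{L^2(\partial\Omega)}\le C\|v\|_{L^2(\Omega_R)}\|v\|_{H^1(\Omega_R)}$ the traces also converge strongly. Maximal monotonicity gives $b\in\beta(u)$, so $(u,b)$ is a solution.

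Now let $u$, $w$ denote the differences corresponding to two solutions. Testing \eqref{weak} with $u\zeta^2$ and using monotonicity, we get
$$\e\int_0^t\!\!\int_\Omega u^2\zeta^2+\frac12\int_\Omega|\nabla w(t)|^2\zeta^2\le2\int_0^t\!\!\int_\Omega|u|\,|\nabla w|\,|\zeta|\,|\nabla\zeta|.$$
In case (B) take $\zeta=1$. In case (E) with $\e=0$ we have $|\nabla w|\le C|x|^{1-N}$ outside $B_R$, and the right-hand side is $O(\rho^{2-N})$ for a cut-off function at scale $\rho\to\infty$. In case (E) with $\e>0$, both $w$ and $\Delta w$ are bounded for $|x|>R/2$, so $\nabla w$ is bounded outside $B_R$. We may then take $\zeta=e^{-|x|}$ and apply the inequalities of Young and Gronwall. In all cases $w=0$, and \eqref{weak} determines $b$. Uniqueness implies that the whole sequence converges.
\end{proof}

\begin{remark}\rm
For the Stefan problem in $\R^N$ with a bounded piece of ice, the boundedness of $D$ is no restriction. Indeed, let $a>0$ and let $|x|^{N-2}(\varphi-a)$ be bounded. If $B_{R_0}$ contains the initial ice and the support of $f$, the comparison argument of Lemma~\ref{L:scheme} with $g=a$ gives $u\ge a-C\Phi*\chi_{B_{R_0}}$. Thus no water freezes outside a ball which is independent of $\e$, $T$ and $D$.
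\end{remark}

\begin{lemma}\label{L:key}
\begin{itemize}
\item[{\rm(i)}] $\|u[g](x,\cdot)\|_{BV}\le\|g\|_{BV}+M_0$ for a.e.\ $x\in\Omega$.
\item[{\rm(ii)}] In case {\rm(E)}, $\int_0^T|u[g_1]-u[g_2]|\,dt\le\|g_1-g_2\|_{L^1(0,T)}$ a.e.\ in $\Omega$.
\item[{\rm(iii)}] The function $W(t):=\int_0^t|u_\e-u[g]|\,ds$ satisfies
\begin{equation}\label{key}
|b_\e(t)-b[g](t)|\,\mu\le LW(t)+\e A\qquad\text{for a.e. }t\in(0,T).
\end{equation}
In case {\rm(E)} this holds for every $g$ of bounded variation.
\end{itemize}
\end{lemma}
\begin{proof}
Assertion (i) follows from \eqref{var} by lower semicontinuity. For (iii), let $(u^j_\e,b^j_\e)$ and $(u^j,b^j)$ be the discrete solutions for $\e>0$ and for $\e=0$. Put $v^j=u^j_\e-u^j$ and $m^j=\e v^j+(b^j_\e-b^j)\mu$. Then
$$m^j=hLv^j+m^{j-1}-\e(u^j-u^{j-1}),\qquad m^0=\e(\varphi-\psi).$$
Since $(b_\e^j-b^j)v^j\ge0$, Lemma~\ref{L:kato} and \eqref{var} give
$$|b^j_\e-b^j|\mu\le|m^j|\le L\Big(h\sum_{i=1}^j|v^i|\Big)+\e|\varphi-\psi|+\e\sum_{i=1}^j|u^i-u^{i-1}|\le L\Big(h\sum_{i=1}^j|v^i|\Big)+\e A.$$
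For $t\in I_j$, the function $h\sum_{i\le j}|v^i|$ converges to $W(t)$ weakly in each $H^1(\Omega_\rho)$, by Lemmata~\ref{L:scheme} and \ref{L:wp}. Weak lower semicontinuity of the left-hand side gives \eqref{key}.

The same argument for two discrete solutions with $\e=0$ gives $L(h\sum_i|v^i|)\ge0$ in $\Omega_r$. On $\Sigma_r$ we have $h\sum_i|v^i|\le\|g_1-g_2\|_{L^1}$, and (ii) follows from the maximum principle.
\end{proof}

By continuity, \eqref{key} implies $LW(t)+\e A\ge0$ for every $t\le T$.

\section{Proof of Theorems~\ref{T:E} and \ref{T:B}}

\begin{proof}[\bf Proof of Theorem~\ref{T:B}]
Since $W(t)\in H^1_0(\Omega)$, the maximum principle gives $W(T)\le\e A\Psi$. For $\sigma>0$ the function $Y=W(t)+\sigma\Psi$ is positive, and $|b_\e(t)-b[g](t)|\mu\le LY+\sigma+\e A$. Test this with $\zeta=\min\{1,Y/\delta\}$, for which $\langle LY,\zeta\rangle\le0$. Letting $\delta\to0$ and then $\sigma\to0$ gives the second inequality.
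\end{proof}

In case (E) we combine \eqref{key} with a representation of the error far from the origin. Let $\Gamma(x,s)$ be the Gauss kernel and $H(x,s)=\int_s^\infty\Gamma(x,\sigma)\,d\sigma$. Then $H(x,0)=\Phi(x)$ and $H(0,s)=c_Ns^{1-N/2}$. Fix a smooth function $\eta$ with $0\le\eta\le1$, $\eta=0$ in $B_R$ and $\eta=1$ outside $B_{2R}$. Set $\mathcal A=B_{2R}\setminus B_R$ and
$$J(x,y,s):=2\nabla\eta(y)\cdot\nabla_yH(x-y,s)+H(x-y,s)\Delta\eta(y).$$
For $|x|\ge3R$ and $y\in\mathcal A$, the explicit form of $\Gamma$ gives
\begin{equation}\label{J1}
\int_0^\infty|\partial_sJ(x,y,s)|\,ds\le C|x|^{2-N},\qquad|J(x,y,s)|\le C(1+s)^{1-\frac N2}.
\end{equation}
Furthermore $|\nabla H(x,s)|\le C|x|s^{-N/2}$. Hence, for any fixed $r\ge3R$ and $\ell$,
\begin{equation}\label{J2}
|J(x,y,s)-k(s)\Delta\eta(y)|\le C(1+s)^{-\frac N2},\qquad|x|=r.
\end{equation}
Green's formula shows that
\begin{equation}\label{flux}
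Q[g](t)=-\int_{\mathcal A}u[g](y,t)\Delta\eta(y)\,dy,\qquad\int_{\mathcal A}\Delta\eta\,dy=0.
\end{equation}
We define
\begin{align*}
\mathcal Pv(x,t)&:=-\int_0^{t/\e}\!\!\int_{\mathcal A}\partial_sJ(x,y,s)\,v(y,t-\e s)\,dy\,ds,\\
\mathcal M_\e Q(t)&:=\frac d{dt}\int_0^tk\Big(\frac{t-s}\e\Big)Q(s)\,ds=\int_{[0,t]}k\Big(\frac{t-s}\e\Big)\,dQ(s).
\end{align*}
By \eqref{J1}, every sufficiently large $r\ge3R$ has the property
\begin{equation}\label{half}
\int_0^T|\mathcal Pv(x,t)|\,dt\le\frac12\Big\|\int_0^T|v|\,dt\Big\|_{L^\infty(\mathcal A)},\qquad|x|\ge r.
\end{equation}
We fix such an $r$, independently of $\e$.

\begin{lemma}\label{L:far}
Let $a\in\R$ and let $g$ have bounded variation. Define the remainder $Z$ by
\begin{equation}\label{rep}
u_\e-u[g]=\mathcal P(u_\e-u[g])+Z,\qquad|x|\ge3R.
\end{equation}
With constants that depend on $g$ only through a bound for $\|g\|_{BV}$, the following holds.
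\begin{itemize}
\item[{\rm(i)}] $d_r(\e,g)\le C\e+C\sup_{|x|=r}\|Z(x,\cdot)\|_{L^1(0,T)}$.
\item[{\rm(ii)}] If $|x|^{N-2}(\varphi-a)$ is bounded and $g=a$, then $\|Z(x,\cdot)\|_{L^1(0,T)}\le C\omega_N(\e)$ for $|x|\ge3R$.
\item[{\rm(iii)}] If $\varphi-a\in L^1(\Omega)$, then $\|Z(x,\cdot)-(a+\mathcal M_\e Q[g]-g)\|_{L^1(0,T)}\le C\e$ for $|x|=r$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $W(T)$ is continuous outside $B_R$. Let $S$ be its maximum on $\partial B_r$. By Lemma~\ref{L:key} and the maximum principle, $W(T)\le S+\e A\Psi_r$ in $\Omega_r$. Then \eqref{rep} and \eqref{half} give
$$S\le\tfrac12S+C\e+\sup_{|x|=r}\|Z(x,\cdot)\|_{L^1(0,T)}.$$
This bounds $W(T)$ in $\Omega_r$. Testing \eqref{key} with $1-\eta$, we obtain
$$\|b_\e(t)-b[g](t)\|_{L^1(\mu)}\le\int_{\mathcal A}W(T)|\Delta\eta|\,dy+C\e,$$
and (i) follows.

Next we compute $Z$. With $v_\e=u_\e-a$, the function $\eta v_\e$ is a bounded solution in $\R^N$ of
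$$(\e\partial_t-\Delta)(\eta v_\e)=-2\operatorname{div}(v_\e\nabla\eta)+v_\e\Delta\eta.$$
By Duhamel's formula, $v_\e=z+\mathcal Pv_\e$ for $|x|\ge3R$, where $z(\cdot,t)=\Gamma(\cdot,t/\e)*(\eta(\varphi-a))$. Put $v=u[g]-a$. The same computation for $\eta(u[g]-g)$, which vanishes at infinity, gives
$$u[g](x,t)-g(t)=\int_{\mathcal A}J(x,y,0)\,(u[g](y,t)-g(t))\,dy=\int_{\mathcal A}J(x,y,0)\,v(y,t)\,dy.$$
The last equality holds because $\int_{\mathcal A}J(x,y,0)\,dy=-(\Phi*\Delta\eta)(x)=\eta(x)-1=0$. By Lemma~\ref{L:key}\,(i), $\|v(y,\cdot)\|_{BV}\le C$. Integrating by parts in time, we find $\mathcal Pv=u[g]-g+I$, where
$$I(x,t):=-\int_{\mathcal A}\int_{[0,t]}J\Big(x,y,\frac{t-s}\e\Big)\,d_sv(y,s)\,dy.$$
Consequently $Z=z+I+a-g$.

Under the assumption of (ii) we have $|z|\le C(1+t/\e)^{1-N/2}$. Together with \eqref{J1} and Fubini's theorem this gives
$$\int_0^T(|z|+|I|)\,dt\le C\int_0^T(1+t/\e)^{1-\frac N2}\,dt\le C\omega_N(\e).$$
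Under the assumption of (iii) we have $|z|\le C(1+t/\e)^{-N/2}$. Then \eqref{J2} and \eqref{flux} give, for $|x|=r$,
$$\int_0^T\big(|z|+|I-\mathcal M_\e Q[g]|\big)\,dt\le C\int_0^T(1+t/\e)^{-\frac N2}\,dt\le C\e.$$
This proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:E}]
By Lemma~\ref{L:far}\,(i) and (ii), $d_r(\e,a)\le C\omega_N(\e)$. The bound for $|x|\ge r$ then follows from \eqref{rep}, \eqref{half} and Lemma~\ref{L:far}\,(ii). This proves (i).

For (ii), let $C_0=\|\Delta\eta\|_{L^1}$. By \eqref{flux} and Lemma~\ref{L:key},
$$\|Q[g]\|_{BV}\le C_0(\|g\|_{BV}+M_0),\qquad\|Q[g_1]-Q[g_2]\|_{L^1}\le C_0\|g_1-g_2\|_{L^1}.$$
The operator $\mathcal M_\e$ is convolution with the measure $k(0)\delta_0+\e^{-1}k'(t/\e)\,dt$ on $[0,\infty)$, whose total variation is $2k(0)$. Take $\ell$ so large that $2k(0)C_0\le1/4$. Then $g\mapsto a+\mathcal M_\e Q[g]$ is a contraction for the $L^1$ norm. It maps the set
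\begin{equation}\label{ball}
\big\{g:\ \|g-a\|_{BV}\le\tfrac13(|a|+M_0)\big\},
\end{equation}
which is closed in $L^1(0,T)$, into itself. Hence \eqref{mem} has a unique solution $g_\e$ of bounded variation, and it lies in \eqref{ball}. Lemma~\ref{L:far}\,(i) and (iii) give $d_r(\e,g_\e)\le C\e$. Since $r$ can be taken larger than any given $\rho$, the proof is finished.
\end{proof}

\section{Estimates from below}

\begin{lemma}\label{L:low}
If $u[g]\not\equiv\varphi$ in $\Omega_\rho\times(0,T)$, then $d_\rho(\e,g)\ge c\,\e$ for small $\e$.
\end{lemma}
\begin{proof}
Subtract the two equations \eqref{weak} and test with $\zeta\in C_c^\infty(\Omega_\rho)$. This gives
$$\e\,\Big|\int_\Omega(u_\e(t)-\varphi)\zeta\,dx\Big|\le\big(\|\Delta\zeta\|_{L^1}+\|\zeta\|_{L^\infty}\big)\,d_\rho(\e,g).$$
If $d_\rho(\e,g)=o(\e)$ along a sequence, then $u_\e$ converges in the sense of distributions both to $\varphi$ and to $u[g]$, a contradiction.
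\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:low}]
Assertion (ii) is contained in Lemma~\ref{L:low}. For (i), write $Q=Q[a]$. The mean of $u[a](t)-a$ over a large sphere is $-Q(t)\Phi$, so $u[a](t)-a\notin L^1(\Omega)$ whenever $Q(t)\ne0$. Hence Lemma~\ref{L:low} applies for large $\rho$, which settles the case $N\ge5$.

Let $N\in\{3,4\}$. Evaluate \eqref{rep} at a point of $\partial B_r$. By \eqref{half} and Lemma~\ref{L:far}\,(iii), for every $t\in(0,T)$,
$$\Big|\int_0^tk\Big(\frac{t-s}\e\Big)Q(s)\,ds\Big|\le\|\mathcal M_\e Q\|_{L^1(0,T)}\le\tfrac32d_r(\e,a)+C\e.$$
Since $Q$ has bounded variation,
$$\lim_{\e\to0}\frac1{\omega_N(\e)}\int_0^tk\Big(\frac{t-s}\e\Big)Q(s)\,ds=
\begin{cases}c_3\int_0^t(t-s)^{-1/2}Q(s)\,ds,&N=3,\\ c_4\,Q(t-),&N=4.\end{cases}$$
The Abel transform is injective and $Q\not\equiv0$, so the limit is nonzero for some $t$. As $\e=o(\omega_N(\e))$, assertion (i) follows with $\rho=r$.
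\end{proof}

\section{Proof of Theorems~\ref{T:melt} and \ref{T:in}}
In this section \eqref{one} holds, with $\psi=0$ and $M_0=0$. The ice at time $t$ is
$$K_\e(t):=\{x\in K:w_\e(x,t)=0\}.$$
We first verify the well-known obstacle formulation.

\begin{lemma}\label{L:one}
Let $\e\ge0$. Then $0\le u_\e\le1$, $w_\e$ is continuous, and $K_\e(t)=\{\tau_\e\ge t\}$. After changing $(u_\e,b_\e)$ on a null set of times, we have for every $t>0$ that $u_\e=0$ a.e.\ in $K_\e(t)$, $b_\e=\chi_{K\setminus K_\e(t)}$, and
\begin{equation}\label{obs}
\Delta w_\e=\chi_{K\setminus K_\e(t)}+\e(u_\e-\varphi).
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{scheme} with $g=1$. The comparison argument of Lemma~\ref{L:scheme} gives $0\le u^j\le1$. Hence $w_\e$ is nondecreasing and $1$-Lipschitz in $t$. It is continuous because $\Delta w_\e$ is bounded.

In $K\cap\{u^j>0\}$ we have $b^j=1$. In $K\cap\{u^j=0\}$ we have $\Delta u^j=0$ a.e., and so $b^j=b^{j-1}+\e u^{j-1}$. Thus $b^j\ge b^{j-1}$, and $b_\e$ is nondecreasing in $t$. It follows that $b_\e=1$ where $w_\e>0$. In $K_\e(t)$ we have $\Delta w_\e=\varphi=0$ a.e., so \eqref{weak} gives $b_\e=0$. Also $u_\e=\partial_tw_\e=0$ a.e.\ in $\{w_\e=0\}$.

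This proves the assertions for a.e.\ $t$. For any other $t$, define $u_\e(t)$ to be $0$ in $K_\e(t)$, and elsewhere a weak-$*$ limit of $u_\e(t')$ along admissible times $t'\downarrow t$. Then \eqref{obs} persists.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:melt}]
Let $U=\Phi*\chi_K$. By \eqref{obs},
\begin{equation}\label{w0}
w_0(t)=t-U+\Phi*\chi_{K_0(t)},\qquad|\{\tau_0<t\}|=\int_0^tQ[1](s)\,ds.
\end{equation}
The first formula and $w_0\ge0$ show that $T_0=\max U$. Write $\theta=\theta_\e$ and $Q=Q[g_\e]$. By \eqref{ball}, $2/3\le g_\e\le4/3$ and $\|Q\|_{BV}\le C$. In particular $\theta(T)>T_0+1$. The Heaviside graph is invariant under multiplication of $u$ by positive numbers, so uniqueness gives
$$u[g_\e](t)=g_\e(t)\,u_0(\theta(t)),\qquad b[g_\e](t)=\chi_{K\setminus K_0(\theta(t))},\qquad Q(t)=g_\e(t)\,Q[1](\theta(t)).$$
Let $\rho=2R$. Since $1-u_0\le(R/|x|)^{N-2}$, we have $u_0\ge1/2$ on $\partial B_\rho$. By Theorem~\ref{T:E}\,(ii), for a.e.\ $t<T$,
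\begin{equation}\label{close}
\|w_\e(t)-w_0(\theta(t))\|_{L^\infty(B_\rho)}+|K_\e(t)\,\triangle\,K_0(\theta(t))|\le C\e.
\end{equation}

We prove (i). Integration of \eqref{mem} gives
\begin{equation}\label{clock}
\theta(t)-t=\int_0^tk\Big(\frac{t-s}\e\Big)Q(s)\,ds=O(\omega_N(\e)).
\end{equation}
By \eqref{w0} and \eqref{close}, $w_\e(t)\ge\theta(t)-T_0-C\e$ in $K$. Hence $T_\e<T$ and $\theta(T_\e)\le T_0+C\e$. Conversely, for a.e.\ $t\in(T_\e,T)$ the set $K_\e(t)$ is empty and $|K_0(\theta(t))|\le C\e$. Then $|\Delta(w_\e(t)+U)|\le\e$ by \eqref{obs}, and $w_\e(t)+U\le\theta(t)+C\e$ on $\partial B_\rho$ by \eqref{w0} and \eqref{close}. The maximum principle and $w_\e\ge0$ give $T_0\le\theta(t)+C\e$. Letting $t\downarrow T_\e$, we obtain $|\theta(T_\e)-T_0|\le C\e$. Finally,
$$\int_K|\tau_\e-\theta^{-1}(\tau_0)|\,dx=\int_0^T|K_\e(t)\,\triangle\,K_0(\theta(t))|\,dt\le C\e.$$
Since $\theta$ is bi-Lipschitz, (i) follows.

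For (ii) it is now enough to show that $\theta^{-1}(s)=s-\e^{1/2}F(s)+O(\e)$ uniformly, that is,
\begin{equation}\label{inv}
\theta(t)-t=\e^{1/2}F(\theta(t))+O(\e).
\end{equation}
By \eqref{clock}, the boundedness of $Q$, and \eqref{w0},
$$\theta(t)-t=c_3\e^{1/2}\int_0^t\frac{Q(s)\,ds}{\sqrt{t-s}}+O(\e),\qquad F(\theta(t))=c_3\int_0^t\frac{Q(s)\,ds}{\sqrt{\theta(t)-\theta(s)}}.$$
The two integrals differ by at most
$$C\int_0^t(t-s)^{-\frac32}\int_s^t|g_\e(\sigma)-1|\,d\sigma\,ds\le2C\int_0^t\frac{|g_\e(\sigma)-1|}{\sqrt{t-\sigma}}\,d\sigma.$$
By \eqref{mem}, $|g_\e(\sigma)-1|\le c_3\e^{1/2}\int_{[0,\sigma]}(\sigma-s)^{-1/2}\,|dQ|(s)$. By Fubini's theorem, the last integral in the display is therefore at most $\pi c_3\e^{1/2}\|Q\|_{BV}$. This proves \eqref{inv}.

Under either assumption of (iii) there is a continuous function $Y\ge0$ on $\overline{B_\rho}$ with $Y=0$ in $K$ and $\Delta Y\ge1-\chi_K$. For convex $K$ take $Y=\frac12\operatorname{dist}(\cdot,K)^2$. In the other case solve $\Delta Y=1$ in $B_\rho\setminus K$, with $Y=0$ on $\partial K$ and $Y$ equal to a large constant on $\partial B_\rho$. Then $Y\ge0$ by Hopf's lemma, and we extend it by zero.

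Let $t$ satisfy \eqref{close}, let $s_\pm=\theta(t)\pm C_1\e$, and set $w_0(s)=0$ for $s\le0$. We claim that for large $C_1$
\begin{equation}\label{sand}
(1+\e)w_0(s_-)\le w_\e(t),\qquad w_\e(t)+\e Y\le w_0(s_+)\qquad\text{in }B_\rho.
\end{equation}
On $\partial B_\rho$ this follows from \eqref{close} and $u_0\ge1/2$. In the open set where the first inequality fails, $w_0(s_-)>0$. Since $u_\e-\varphi\le\chi_K$, we have there
$$(1+\e)\Delta w_0(s_-)=(1+\e)\chi_K\ge\Delta w_\e(t).$$
The open set where the second inequality fails does not meet $K_\e(t)$. There we have
$$\Delta(w_\e(t)+\e Y)\ge\chi_K\ge\Delta w_0(s_+).$$
By the maximum principle both sets are empty. From \eqref{sand} we get $K_0(s_+)\subset K_\e(t)\subset K_0(s_-)$ for a.e.\ $t$. Thus $|\theta(\tau_\e)-\tau_0|\le C_1\e$ in $K$, which together with \eqref{inv} proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:in}]
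We use the bounds $\Gamma_\Omega(x,y,s)\le\Gamma(x-y,s)$ and $\Gamma_\Omega(x,y,s)\le Cs^{-N/2}e^{-cs}$. By \eqref{obs}, $(\e\partial_t-\Delta)w_\e=-1+\chi_{K_\e(t)}$, with $w_\e=t$ on $\partial\Omega$. Duhamel's formula gives
\begin{equation}\label{duh}
w_\e(x,t)=t-(1+\e)\Psi(x)+\mathcal R(x,t)+(1+\e)\int_\Omega\Gamma_\Omega(x,y,t/\e)\Psi(y)\,dy,
\end{equation}
where
$$\mathcal R(x,t):=\int_0^{t/\e}\!\!\int_{K_\e(t-\e s)}\Gamma_\Omega(x,y,s)\,dy\,ds\ge0.$$
The last term in \eqref{duh} lies between $0$ and $Ce^{-ct/\e}$. Hence $(1+\e)\Psi\ge t$ in $K_\e(t)$, and
$$\delta:=(1+\e)\Psi(x_0)-T_\e\ge0.$$
Letting $t\downarrow T_\e$ in \eqref{obs}, we find $\Delta w_\e(T_\e)\ge1$. Therefore $0\le w_\e(T_\e)\le T_\e-\Psi$, so that $T_\e\ge\Psi(x_0)$ and $\delta\le C\e$. Since $\Psi(x_0)-\Psi(x)\ge c|x-x_0|^2$ in $\Omega$, we also have
\begin{equation}\label{loc}
K_\e(T_\e-\e s)\subset\{x:|x-x_0|^2\le C(\delta+\e s)\},\qquad0\le s\le T_\e/\e.
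\end{equation}
The sets $K_\e(t)$, $0<t<T_\e$, are nested, compact and nonempty. So there is $x_\e\in K_\e(T_\e)$, and $x_\e\to x_0$. Evaluating \eqref{duh} at $(x_\e,T_\e)$ and at $(x_0,T_\e)$, we obtain
\begin{equation}\label{two}
\mathcal R(x_\e,T_\e)\le\delta\le\mathcal R(x_0,T_\e)+Ce^{-c/\e}.
\end{equation}

\emph{Step 1: $\delta\le C\e^{N/2}$.} Let $m_\e(s)=|K_\e(T_\e-\e s)|$. By \eqref{loc},
\begin{equation}\label{big}
m_\e(s)\le C(\e s)^{N/2}\qquad\text{for }s\ge\delta/\e.
\end{equation}
Now let $0<s<\delta/\e$ and $t=T_\e-\e s$. By \eqref{obs},
$$\chi_{K_\e(t)}\le\e+\Delta\big(w_\e(T_\e)-w_\e(t)\big),\qquad0\le w_\e(T_\e)-w_\e(t)\le\e s.$$
Test this with a cut-off function at scale $\delta^{1/2}$ which equals $1$ on the ball in \eqref{loc}. We get $m_\e(s)\le C\e(\delta+s)\delta^{N/2-1}$. With the substitution $s=\delta\sigma$, the contribution of $s<\delta/\e$ to $\mathcal R(x,T_\e)$ is at most
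\begin{equation}\label{small}
\delta\int_0^{1/\e}\min\big\{1,\,C\e(1+\sigma)\sigma^{-N/2}\big\}\,d\sigma=o(1)\,\delta.
\end{equation}
Indeed, the integral over $(0,1)$ tends to $0$ by dominated convergence, and the rest is $O(\e^{1/2})$. By \eqref{big}, the contribution of $s\ge\delta/\e$ is at most $C\e^{N/2}$. Now \eqref{two} gives $\delta\le o(1)\delta+C\e^{N/2}$, as claimed.

\emph{Step 2: $\e^{-N/2}m_\e(s)\to|\mathcal E_p|s^{N/2}$ for each $s>0$.} Put
$$v_\e(\xi):=\e^{-1}w_\e(x_0+\e^{1/2}\xi,\,T_\e-\e s).$$
Split the time integral defining $\mathcal R(x_0+\e^{1/2}\xi,T_\e-\e s)$ at $1$. By \eqref{loc} and $\int_0^\infty\Gamma\,ds=\Phi$, the first part is at most $C_s\e(1+|\xi|)^{2-N}$. By \eqref{loc}, the second part is at most $C_s\e^{N/2}$. Since $\delta=o(\e)$, formula \eqref{duh} gives
$$|v_\e(\xi)-p(\xi)+s|\le C_s(1+|\xi|)^{2-N}+o(1)$$
locally uniformly in $\xi$. By Lemma~\ref{L:one}, $\chi_{\{v_\e>0\}}\le\Delta v_\e\le(1+\e)\chi_{\{v_\e>0\}}$. Thus $\{v_\e\}$ is precompact in $C^1_{\rm loc}(\R^N)$, and every limit $v$ satisfies
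\begin{equation}\label{glob}
v\ge0,\qquad\Delta v\le1,\qquad\Delta v=1\ \text{in }\{v>0\},\qquad v-p+s\to0\ \text{at infinity}.
\end{equation}
Problem \eqref{glob} has at most one solution, because the difference of two solutions is subharmonic where it is positive and tends to $0$ at infinity.

Let $\mathcal E=s^{1/2}\mathcal E_p$ and $v_*=p-s+\Phi*\chi_{\mathcal E}$. Then $v_*\in C^1$ vanishes in $\mathcal E$, and $\Delta v_*=1-\chi_{\mathcal E}$. Outside $\mathcal E$ the function $\xi\cdot\nabla v_*-2v_*$ is harmonic; it vanishes on $\partial\mathcal E$ and tends to $2s$ at infinity, so it is positive. Hence $v_*/|\xi|^2$ is nondecreasing along rays, and $v_*\ge0$. So $v_*$ solves \eqref{glob}, and $v_\e\to v_*$. Consequently
$$\chi_{\{v_\e=0\}}=1-\Delta v_\e+O(\e)\to\chi_{\mathcal E}$$
in the sense of distributions. By \eqref{loc} the sets $\{v_\e=0\}$ are uniformly bounded, so their measures converge to $|\mathcal E|$.

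\emph{Step 3.} Let $y_\e\to x_0$. By \eqref{small} and Step~1, the times $s<\delta/\e$ contribute $o(\e^{N/2})$ to $\mathcal R(y_\e,T_\e)$, and $\delta/\e\to0$. For $s\ge\delta/\e$, the quantity
$$\e^{-N/2}\int_{K_\e(T_\e-\e s)}\Gamma_\Omega(y_\e,y,s)\,dy$$
is at most $Ce^{-cs}$ by \eqref{big}. By Step~2 and \eqref{loc}, it converges to $|\mathcal E_p|s^{N/2}\Gamma_\Omega(x_0,x_0,s)$. Dominated convergence gives
$$\e^{-N/2}\mathcal R(y_\e,T_\e)\to|\mathcal E_p|\int_0^\infty s^{N/2}\,\Gamma_\Omega(x_0,x_0,s)\,ds.$$
Taking $y_\e=x_\e$ and $y_\e=x_0$ in \eqref{two}, we see that $\e^{-N/2}\delta$ has the same limit. This proves Theorem~\ref{T:in}.
\end{proof}

\end{document}
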